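\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Orb}{\mathcal{O}}

\title[Semi-Invariant Rings from One General Orbit]{Semi-Invariant Rings: Complete Intersections from One General Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

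\begin{abstract}
Let $\C$ be an irreducible component of a module variety of a finite dimensional algebra over an algebraically closed field. Suppose that $\C$ is factorial and that its largest orbits have codimension one. A theorem of Paquette, Prasad and Wehlau says that the ring of semi-invariants of $\C$ is then a complete intersection, and gives its codimension. We give a short elementary proof, valid in every characteristic. The weight spaces and the relations are both obtained by evaluating semi-invariants at a single general point. We also determine the systems of generators to which the codimension formula applies, and recover the hereditary case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field and let $A=\K Q/R$, where $Q$ is a finite quiver and $R$ is an admissible ideal. The $A$-modules of dimension vector $\beta$ form an affine variety $\rep_\beta(Q,R)$, whose $\GL_\beta$-orbits are the isomorphism classes. Each irreducible component $\C$ has a ring of semi-invariants $\SI(Q,\C)$, graded by weights. King's moduli spaces \cite{King} are built from its weight spaces, so one would like to know this ring by generators and relations.

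The model for such a description is the following classical result \cite{SK}.

\begin{thmm}[Sato--Kimura]
If a connected complex linear algebraic group has a dense orbit in a rational representation, then the semi-invariants of that representation span a polynomial ring.
\end{thmm}

Paquette, Prasad and Wehlau \cite{PPW} treated factorial components whose largest orbits have codimension one. To state their main theorem, call $f_1,\dots,f_r$ a \emph{prime system} if they are homogeneous semi-invariants, are pairwise non-associate primes of $\K[\C]$, and generate $\SI(Q,\C)$ as a $\K$-algebra. Weights are ordered by divisibility of semi-invariants.

\begin{thmx}\label{A}
Let $\C$ be an irreducible component of $\rep_\beta(Q,R)$ with $\K[\C]$ a UFD. Assume that $\C$ has an orbit of codimension one and no dense orbit.
\begin{enumerate}
\item There is a unique minimal weight $\chi$ with $\dim\SI(Q,\C)_\chi=2$. Every weight whose weight space has dimension at least two lies above $\chi$.
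\item Prime systems exist. If $f_1,\dots,f_r$ is any one of them and $m$ is the number of monomials in the $f_i$ of weight $\chi$, then the $f_i$ present $\SI(Q,\C)$ as a complete intersection of codimension $m-2$, defined by trinomials of weight $\chi$.
\end{enumerate}
\end{thmx}

In \cite{PPW} the characteristic is zero, and the $f_i$ are the equations of the boundary divisors of an open union of codimension one orbits. Theorem~\ref{A} covers every such choice for which the $f_i$ generate the ring. All sufficiently small open sets qualify (Remark~\ref{boundary}), and without generation the formula can fail (Section~\ref{ex2}).

The purpose of this note is to give a simpler proof. Fix a prime system, and then a point $M$ on a codimension one orbit at which no $f_i$ vanishes. Let $h$ be the equation of the orbit closure of $M$, and \emph{define} $\chi$ to be the weight of $h$. Evaluation at $M$ gives
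\[
\SI(Q,\C)_\sigma=\K W\oplus h\,\SI(Q,\C)_{\sigma-\chi}
\]
for every monomial $W$ of weight $\sigma$. Part (1) follows at once, and part (2) follows by iterating this identity and counting dimensions.

The proof in \cite{PPW} runs in the opposite direction. It chooses a minimal weight of multiplicity at least two and forms a pencil in that weight. It must then match members of the pencil with orbits through a map to the line. Their irreducibility, the uniqueness of $\chi$, the dimensions of the weight spaces and the algebraic independence of a basis of the pencil each have a separate argument. The identity above replaces all of these steps.

Another route passes through gradings of complexity one. Factorial algebras with such a grading, and with constant units and invariants, were shown to be trinomial by Mori \cite{Mori} and Ishida \cite{Ish} in dimensions two and three. Hausen, Herppich and S\"u{\ss} \cite{HHS} treated all dimensions in characteristic zero, using Cox rings. Freudenburg and Nagamine \cite{FN} treated all characteristics, using signature sequences and a finiteness theorem of Knop. For homogeneous spaces of complexity one, the analogue of part (1) is due to Panyushev \cite{Pan} and Timashev \cite[Theorem 2]{Tim}; the latter proof starts from L\"uroth's theorem. Related presentations of rings of unipotent invariants were found by Ponomareva; see \cite[Section 3.2]{Vez}. We use none of these results. In particular, we need neither a quotient curve nor the field of rational invariants, and we never have to check that a trinomial ideal is prime.

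Several ingredients are borrowed. Sato and Kimura used the fact that semi-invariants of equal weight are proportional on an orbit closure, and we apply it to a divisor. An orbit equation outside a finite generating set appears in \cite[Lemma 3.1.1]{PPW}, where it serves only to show that some weight has multiplicity at least two. The coprimality of the monomials of weight $\chi$ and the factorization of binary forms are used in \cite[Corollary 3.1.9 and Proposition 3.2.8]{PPW}. Our two preliminary lemmas are standard and have counterparts there. All of these facts are proved below.

As in \cite{PPW}, Theorem~\ref{A} has a consequence for hereditary algebras. For an isotropic Schur root, Paquette and Weyman \cite{PW} had earlier obtained the stronger conclusion that one relation suffices.

\begin{thmx}\label{B}
Let $Q$ be acyclic. If one summand of the canonical decomposition of $\beta$ is isotropic and all other summands are real, then $\SI(Q,\beta)$ is a complete intersection.
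\end{thmx}

\section{Preliminaries}

We fix notation and list the general facts that we use; see \cite{DW} for background. Let $Q_0$ be the set of vertices of $Q$. A point $V$ of $\rep_\beta(Q,R)$ assigns to each arrow $a\colon v\to w$ a linear map $V(a)\colon\K^{\beta(v)}\to\K^{\beta(w)}$, subject to the relations in $R$. Since $R$ is admissible, all sufficiently long paths act as zero. The connected group $G=\GL_\beta=\prod_{v\in Q_0}\GL_{\beta(v)}$ acts by $(g\cdot V)(a)=g_wV(a)g_v^{-1}$, and it preserves every irreducible component $\C$. We write $\Orb(V)$ for an orbit and $\V(\cdot)$ for a zero set.

The group acts on functions by $(g\cdot F)(V)=F(g^{-1}\cdot V)$. A \emph{weight} is a character of $G$, and the group of weights is written additively. With $\SL_\beta=\prod_v\SL_{\beta(v)}$, put
\[
S=\SI(Q,\C)=\K[\C]^{\SL_\beta},\qquad
S_\sigma=\{F\in\K[\C]\mid g\cdot F=\sigma(g)F\text{ for all }g\in G\}.
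\]
As $G/\SL_\beta$ is a torus, $S=\bigoplus_\sigma S_\sigma$. The elements of the spaces $S_\sigma$ are called \emph{homogeneous}. Let $\Sigma=\{\sigma\mid S_\sigma\neq0\}$, a monoid. For $\sigma,\tau\in\Sigma$, write $\sigma\succeq\tau$ if $\sigma-\tau\in\Sigma$. Equivalently, some non-zero element of $S_\sigma$ is divisible by an element of $S_\tau$.

A presentation $S=\K[T_1,\dots,T_r]/J$ is a \emph{complete intersection of codimension $c$} if $J$ is generated by $c$ elements and $\dim S=r-c$.

The proof of Theorem~\ref{A} uses three textbook facts.
\begin{itemize}
\item[(F1)] The invariants of a reductive group acting on an affine variety form a finitely generated algebra. This is Hilbert's theorem, extended to positive characteristic by Nagata and Haboush; see \cite{MFK}.
\item[(F2)] For an action of an algebraic group on a variety, the union of the orbits of largest dimension is open.
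\item[(F3)] On an irreducible affine variety, each component of the common zero set of $k$ functions has codimension at most $k$ (Krull).
\end{itemize}

\section{Factorial Components and One General Orbit}

Throughout this section, $\C$ satisfies the hypotheses of Theorem~\ref{A}.

\begin{lem}\label{const}
The units and the $G$-invariants of $\K[\C]$ are constant.
\end{lem}

\begin{proof}
Let $V\in\C$, and let $V^k$ be the sum of the images of the paths of length $k$. Then $V=V^0\supseteq V^1\supseteq\cdots$ ends in $0$, and the arrows map $V^k$ into $V^{k+1}$. At each vertex choose a complement of $V^{k+1}$ in $V^k$, and let $g_t\in G$ act on it by $t^k$, for $t\in\K^*$. Then $g_t$ multiplies each non-zero block of each $V(a)$ by a positive power of $t$. Hence $t\mapsto g_t\cdot V$ extends to a morphism $\gamma\colon\mathbb{A}^1\to\C$ with $\gamma(1)=V$ and $\gamma(0)=0$.

If $F$ is a unit, then $F\circ\gamma$ is a polynomial without roots. If $F$ is invariant, then $F\circ\gamma$ is constant on $\K^*$. In both cases $F\circ\gamma$ is constant, so $F(V)=F(0)$.
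\end{proof}

Thus $S_0=\K$. Moreover $\succeq$ is a partial order: if non-zero elements have weights $\sigma$ and $-\sigma$, then their product is a non-zero constant, so both are constant and $\sigma=0$.

\begin{lem}\label{primes}
A prime $f\in\K[\C]$ with $G$-stable zero set is homogeneous. In particular, the prime factors of a non-zero homogeneous element are homogeneous.
\end{lem}

\begin{proof}
The ideal $(f)$ of $\V(f)$ is $G$-stable, so $g\cdot f$ is a unit times $f$. By Lemma~\ref{const}, $G$ preserves the line $\K f$. If $F\ne0$ is homogeneous, then the connected group $G$ preserves each irreducible component of $\V(F)$, and these are the zero sets of the prime factors of $F$.
\end{proof}

\subsection{Generators}\label{gens}

By (F1), $S$ has finitely many homogeneous generators. By Lemmas~\ref{const} and~\ref{primes}, their prime factors, taken up to scalars, form a prime system. Each $S_\sigma$ is finite dimensional: finitely many of its elements generate the ideal $S_\sigma S$, and comparing weights shows that they span $S_\sigma$ over $S_0=\K$.

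Fix any prime system $f_1,\dots,f_r$. Give $T_i$ the weight of $f_i$, and let $J$ be the kernel of the graded surjection
\[
P=\K[T_1,\dots,T_r]\longrightarrow S,\qquad T_i\longmapsto f_i.
\]
By unique factorization, distinct monomials of $P$ have non-proportional images, so we use the same letter for a monomial and its image. The monomials of weight $\sigma$ span $S_\sigma$. Every divisor of a monomial in $\K[\C]$ is a scalar times a monomial.

\subsection{Weight Spaces and Relations}

The largest orbits in $\C$ have codimension one. By (F2) and the irreducibility of $\C$, we can choose a point $M$ on such an orbit with $(f_1\cdots f_r)(M)\neq0$. The closure of $\Orb(M)$ is irreducible of codimension one, and $\K[\C]$ is a UFD, so its ideal is generated by a prime $h$. By Lemma~\ref{primes}, $h$ is homogeneous. Let $\chi$ be its weight. Since $h$ is not constant, $\chi\neq0$.

\begin{prop}\label{key}
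If $W$ is a monomial of weight $\sigma$, then $S_\sigma=\K W\oplus hS_{\sigma-\chi}$.
\end{prop}

\begin{proof}
The sum is direct because $W(M)\neq0$ and $h(M)=0$. Given $F\in S_\sigma$, choose $c\in\K$ such that $F-cW$ vanishes at $M$. Being homogeneous, $F-cW$ vanishes on all of $\Orb(M)$, so it equals $hF'$ for some $F'\in\K[\C]$. Applying $g\in G$ and cancelling $h$ shows that $F'\in S_{\sigma-\chi}$.
\end{proof}

In particular,
\begin{equation}\label{rec}
\dim S_\sigma=1+\dim S_{\sigma-\chi}\qquad\text{for every }\sigma\in\Sigma.
\end{equation}

\begin{cor}\label{chi}
We have $\dim S_\chi=2$, and $\dim S_\sigma\geq2$ if and only if $\sigma\succeq\chi$. Distinct monomials of weight $\chi$ have no variable in common.
\end{cor}

\begin{proof}
The first sentence follows from \eqref{rec} and $S_0=\K$. Cancelling a common variable would give two linearly independent monomials of a weight strictly below $\chi$.
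\end{proof}

So there are finitely many monomials $Z_1,\dots,Z_m$ of weight $\chi$, we have $m\geq2$, and $Z_1,Z_2$ form a basis of $S_\chi$. Expressing the others in this basis gives relations
\[
H_j=Z_j-\lambda_jZ_1-\mu_jZ_2\in J\qquad(3\leq j\leq m).
\]
Here $\lambda_j,\mu_j\in\K^*$, since distinct monomials are not proportional.

\begin{prop}\label{factor}
Let $\sigma\in\Sigma$ and $\dim S_\sigma=n+1$. There is a monomial $X$ such that every element of $S_\sigma$ has the form $cX\ell_1\cdots\ell_n$ with $c\in\K$ and $\ell_1,\dots,\ell_n\in S_\chi$.
\end{prop}

\begin{proof}
Binary forms over $\K$ split into linear factors. It therefore suffices to find a monomial $X$ such that the elements $XZ_1^ih^{n-i}$, for $0\leq i\leq n$, span $S_\sigma$. If $n=0$, take a monomial of weight $\sigma$. If $n>0$, then $\dim S_{\sigma-\chi}=n$ by \eqref{rec}. By induction, $S_{\sigma-\chi}$ is spanned by the $XZ_1^ih^{n-1-i}$ for some monomial $X$. Now apply Proposition~\ref{key} with $W=XZ_1^n$.
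\end{proof}

\subsection{Main Result}

Corollary~\ref{chi} is part (1) of Theorem~\ref{A}, and prime systems were constructed in Section~\ref{gens}. The next statement completes the proof.

\begin{thm}\label{main}
We have $J=(H_3,\dots,H_m)$ and $\dim S=r-(m-2)$.
\end{thm}

\begin{proof}
Put $I=(H_3,\dots,H_m)$. Let $\sigma$ be a weight with $P_\sigma\neq0$, so that $\sigma\in\Sigma$, and take $n$ and $X$ from Proposition~\ref{factor}. A monomial $W$ of weight $\sigma$ factors in $S$ as $cX\ell_1\cdots\ell_n$. Each $\ell_k$ divides $W$ and has weight $\chi$, so it is proportional to some $Z_{j_k}$. Proportional monomials are equal, and hence
\[
W=XZ_{j_1}\cdots Z_{j_n}\quad\text{in }P.
\]
Modulo $I$, every $Z_j$ is a linear combination of $Z_1$ and $Z_2$. Thus the $n+1$ monomials $XZ_1^iZ_2^{n-i}$ span $(P/I)_\sigma$. This space maps onto $S_\sigma$, which has dimension $n+1$, so the map is bijective. Therefore $I=J$.

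Now $Y=\V(J)\subseteq\mathbb{A}^r$ is irreducible, and $\dim Y\geq r-(m-2)$ by (F3). The $Z_j$ are non-constant monomials in disjoint sets of variables, so
\[
Y\cap\V(Z_1,Z_2)=\V(Z_1,\dots,Z_m)
\]
is a non-empty union of coordinate subspaces of dimension $r-m$. Applying (F3) on $Y$ gives $r-m\geq\dim Y-2$. Hence $\dim S=\dim Y=r-(m-2)$.
\end{proof}

\begin{rmk}
The quiver entered only through Lemma~\ref{const}. The same proof works for any connected linear algebraic group acting on an irreducible factorial affine variety with largest orbits of codimension one, provided that units and invariants are constant and that $\bigoplus_\sigma S_\sigma$ is finitely generated. For a reductive group the last condition is (F1), applied to the derived subgroup.
\end{rmk}

\begin{rmk}\label{boundary}
We compare prime systems with the generators in \cite{PPW}. Let $U$ be a non-empty open union of codimension one orbits. By Lemma~\ref{primes}, the codimension one components of $\C\setminus U$ are defined by pairwise non-associate homogeneous primes. If $U$ avoids $\V(f_1\cdots f_r)$, these include the $f_i$ up to scalars, so they form a prime system.

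More precisely, \emph{a finite set of pairwise non-associate homogeneous primes is a prime system if and only if it admits two monomials of weight $\chi$ and contains, up to scalars, every homogeneous prime of weight different from $\chi$.} The first condition is necessary because $\dim S_\chi=2$. For the second, write a homogeneous prime as in Proposition~\ref{factor}. Either $n=0$ and it is proportional to some $f_i$, or $n=1$ and $X=1$, so that its weight is $\chi$. Conversely, under the two conditions the algebra generated by the set contains $S_\chi$. It then contains every homogeneous prime, so it equals $S$ by Lemma~\ref{primes}.
\end{rmk}

\section{Examples}

We illustrate the proof, and the role of the generators, on the algebra of \cite[Section 4.2]{PPW}. In this section $\K$ has characteristic zero.

\subsection{Example 1}

Let $Q$ have vertices $0,\dots,4$ and arrows $x_i\colon0\to i$ and $y_i\colon i\to4$ for $i=1,2,3$. Impose the relation $y_1x_1+y_2x_2+y_3x_3$, and take $\beta=(1,1,1,1,1)$. The module variety is a five-dimensional quadric $\C$, and
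\[
S=\K[\C]=\K[x_1,y_1,x_2,y_2,x_3,y_3]/(x_1y_1+x_2y_2+x_3y_3)
\]
is a UFD \cite[Section 4.2]{PPW}. The six coordinates form a prime system. Scalars act trivially, and they are the whole stabilizer of a point with at most one zero coordinate. Such points therefore lie on orbits of largest dimension, namely four.

The monomials with the same weight as $x_1y_1$ are the three products $x_iy_i$, and their proper divisors have pairwise distinct weights. So this weight is $\chi$, and $m=3$. Let $M$ be given by $x_1=x_2=x_3=1$ and $(y_1,y_2,y_3)=(1,t,-1-t)$, with $t\neq0,-1$. Then $h=x_2y_2-tx_1y_1$ up to a scalar, and $H_3$ is the defining quadric.

\subsection{Example 2}\label{ex2}

In the same variety, let $U$ be the union of the codimension one orbits on which $x_1y_1x_2y_2\neq0$. Two coordinates vanish simultaneously only in codimension two, so the boundary divisors of $U$ have equations $x_1,y_1,x_2,y_2$. These admit two monomials of weight $\chi$, which is the condition imposed in \cite[Lemma 3.1.3]{PPW}.

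However, four functions cannot generate the five-dimensional ring $S$. The count of their monomials would also give codimension zero, although $S$ is singular. The cause is that $x_1y_1+x_2y_2=-x_3y_3$ has zeros in $U$ and is reducible. Thus \cite[Propositions 3.1.6 and 3.1.10]{PPW} require $U$ to be shrunk further, for instance as in Remark~\ref{boundary}.

\section{The Case of Hereditary Algebras}

Let $Q$ be acyclic and $R=0$. Then $\C=\rep_\beta(Q)$ is an affine space, hence factorial, and we write $\SI(Q,\beta)$ for its ring of semi-invariants. Let $\beta=\beta_1\oplus\cdots\oplus\beta_s$ be the canonical decomposition, with summands listed with multiplicity. By Kac \cite{Kac}, a general $V\in\C$ is a direct sum of representations $V_i$ of dimension vectors $\beta_i$, with $\End(V_i)=\K$ and $\Ext^1(V_i,V_j)=0$ for $i\neq j$. The summand $\beta_i$ is \emph{real} if the value
\[
\langle\beta_i,\beta_i\rangle=\dim\End(V_i)-\dim\Ext^1(V_i,V_i)
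\]
of the Euler form is $1$, and \emph{isotropic} if it is $0$. Finally, the codimension of $\Orb(V)$ equals $\dim\Ext^1(V,V)$; see \cite{DW}.

\begin{proof}[Proof of Theorem~\ref{B}]
For general $V$, the codimension of $\Orb(V)$ is $\sum_i(1-\langle\beta_i,\beta_i\rangle)=1$. A dense orbit would be open and would contain a general point, so there is none. Hence Theorem~\ref{A} applies.
\end{proof}

\end{document}
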